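\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
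\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}

\title{Murphy's law for components of Quot schemes\\ on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that irreducible components of Quot schemes of vector bundles on $\bP^1$ have universal singularities, in two senses. Every singularity type of finite type over $\bZ$ is the intersection of the branches of one component at a point, and every projective scheme is a fiber of a local small resolution of a component. Both results come from identifying these fibers with quiver Grassmannians. On the other hand, the Quot schemes are generically smooth, so the literal form of Murphy's law fails for them.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and setup}

\subsubsection{}

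Let $\Bbbk$ be $\bZ$ or a field, let $E$ be a direct sum of line bundles on $\bP^1_\Bbbk$, and let $\Quot(E)$ be Grothendieck's scheme of quotients
\begin{equation} \label{eq:quotient}
  0 \to K \xrightarrow{\iota} E \to F \to 0
\end{equation}
of all ranks and degrees. By a {\it component} we mean an irreducible component with its reduced scheme structure. A {\it sub-bundle} always has locally free quotient.

If $E$ is trivial, then $\Quot(E)$ is smooth \cite{Stromme}. For arbitrary $E$ and fixed rank, the Quot scheme is irreducible and generically smooth in sufficiently large degree \cite[Theorem 6.4]{PopaRoth}, but in general it is reducible and singular. Recently Ramkumar \cite{Ramkumar} classified the smooth cases, showed that the lexicographic point can be singular, and proved that in each rank and degree one component contains all the Borel-fixed points.

\subsubsection{}

Following Vakil \cite{Vakil}, a {\it singularity type} is an equivalence class of pointed schemes for the relation generated by smooth morphisms. A moduli space satisfies {\it Murphy's law} if every singularity type of finite type over $\bZ$ occurs on it. This holds for Hilbert schemes of curves in projective spaces \cite{Vakil} and, up to retraction, for Hilbert schemes of points on $\bA^{16}$ \cite{Jelisiejew}. Quot schemes on varieties of large dimension are therefore as singular as possible.

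The problem we address is how much of this survives on $\bP^1$. There is reason to expect that very little does. Vector bundles on $\bP^1$ have no moduli, and the points \eqref{eq:quotient} with $K$ of a given splitting type are parametrized by an open subset of the vector space $\Hom(K,E)$. To our knowledge, no universality statement has been published for these Quot schemes.

\subsection{Main results}

\subsubsection{}

Let $Z$ be a component and $Z^\nu \to Z$ its normalization. Let $z$ be a geometric point of $Z$, with preimages $z_1, \ldots, z_b$. We say $Z$ has {\it smooth branches} at $z$ if, at each $z_i$, the scheme $Z^\nu$ is smooth over $\Bbbk$ and unramified over $Z$. \'Etale-locally $Z$ is then a union of $b$ smooth closed subschemes. Their scheme-theoretic intersection is \'etale-locally isomorphic to
\begin{equation} \label{eq:branches}
  \big(Z^\nu \times_Z \cdots \times_Z Z^\nu,\ (z_1, \ldots, z_b)\big),
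\end{equation}
which we call the {\it intersection of the branches}. Its singularity type depends only on that of $(Z,z)$.

\begin{theorem} \label{thm:branches}
  Let $\Bbbk = \bZ$. For every singularity type of finite type over $\bZ$, there exist $E$, a component $Z \subset \Quot(E)$ and a geometric point $z$, such that $Z$ has smooth branches at $z$ and their intersection has the given singularity type.
\end{theorem}

For example, the type of $\Spec \bZ/p^k$ gives a component whose branches are smooth over $\bZ$, and whose common intersection is killed by $p^k$ but not by $p^{k-1}$. Over a field, the same proof realizes every singularity obtained by base change from $\bZ$.

\subsubsection{}

Normalizing does not remove the complexity. Recall that a proper birational morphism from a smooth variety is a {\it small resolution} if, for each $i \ge 1$, the fibers of dimension at least $i$ lie over a locus of codimension greater than $2i$.

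\begin{theorem} \label{thm:fibers}
  Let $\Bbbk$ be a field and $Y$ a non-empty projective $\Bbbk$-scheme. There exist $E$, a component $Z \subset \Quot(E)$, a point $z \in Z(\Bbbk)$, and a small resolution of a neighborhood of $z$ in $Z$ whose scheme-theoretic fiber over $z$ is $Y$.
\end{theorem}

Over $\mathbb{C}$, it follows that the cohomology of any projective variety is the local intersection cohomology of a component, and that normalized components need not have rational singularities (Example~\ref{ex:consequences}). In both theorems, $E$ has summands of only three degrees: $0$, $n$ and $n+2$.

\subsubsection{}

The passage to branches in Theorem~\ref{thm:branches} cannot be omitted, because of the following elementary fact, which may be known to experts.

\begin{proposition} \label{prop:generic}
  Over an algebraically closed field, the scheme $\Quot(E)$ is smooth at the generic point of every component.
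\end{proposition}

Hence the singularity type of $\Spec \bZ[\epsilon]/\epsilon^2$ never occurs on $\Quot(E)$, and Murphy's law in Vakil's original sense is false for Quot schemes on $\bP^1$. We do not study embedded components, so our results do not decide the reducedness conjecture of \cite{Ramkumar}.

\subsubsection{}

In \S\ref{sec:model} we show that an open subset of $\Quot(E)$ is smoothly equivalent to a scheme cut out by two bilinear matrix equations. We resolve some of its components, and identify certain fibers with quiver Grassmannians for the Kronecker quiver with $n+1$ arrows. The arrows come from $H^1(\bP^1, \cO(-n-2))$, which is how a wild quiver arises on $\bP^1$. The two theorems are proved in \S\ref{sec:universality} by choosing the quiver representation, and Proposition~\ref{prop:generic} is proved in \S\ref{sec:generic}.

Several ingredients have precedents. Cohomology on the versal deformation of a bundle on $\bP^1$ is described by explicit matrices in \cite{EisenbudSchreyer}. Our resolutions are collapsings of vector bundles in the sense of Kempf \cite{Kempf}; compare also the desingularizations of Dynkin quiver Grassmannians in \cite{CFR}. The device of treating the graded pieces of a module as a quiver representation, in order to locate singularities in a moduli space of sheaves, is used in \cite[\S 2]{Liu}. The universality of quiver Grassmannians is due to Reineke \cite{Reineke}, and in \S\ref{sec:fibers} we use a version of the Kronecker construction in \cite{Hille}. Theorem~\ref{thm:branches} relies on Mn\"ev's theorem, stated in \S\ref{sec:mnev}.

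\section{A local model}
\label{sec:model}

\subsection{Equations}

\subsubsection{}

\begin{definition} \label{def:model}
  Fix integers $\alpha, n \ge 1$ and $m \ge \alpha(n+1)$. Set
  \[ A \coloneqq \Bbbk^\alpha, \qquad W \coloneqq \Bbbk^m, \qquad H \coloneqq H^0(\bP^1, \cO(n)). \]
  Let $X$ be the affine scheme of triples of linear maps
  \[ f\colon W \to A, \qquad g\colon W \to A \otimes H, \qquad \xi\colon A \otimes H \to W \]
  such that $\xi \circ (f \otimes 1_H) = 0$ and $\xi \circ g = 0$. Equivalently, if $\xi^\sharp$ denotes the adjoint of $\xi$, both
  \begin{equation} \label{eq:complexes}
    W \xrightarrow{f} A \xrightarrow{\xi^\sharp} \Hom(H, W), \qquad W \xrightarrow{g} A \otimes H \xrightarrow{\xi} W
  \end{equation}
  are complexes. Finally, set $m' \coloneqq m + \alpha(n+3)$ and
  \[ E \coloneqq \cO^{\oplus m} \oplus \cO(n)^{\oplus m} \oplus \cO(n+2)^{\oplus m'}. \]
\end{definition}

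We use the same letters $A$, $W$, $H$ after any base change. We write $\pi$ for the projection from $\bP^1 \times S$ to any base scheme $S$.

\subsubsection{}

\begin{proposition} \label{prop:model}
  There exist an open subscheme $\cQ \subset \Quot(E)$ and smooth surjective morphisms
  \[ X \xleftarrow{\;p\;} \cU \xrightarrow{\;q\;} \cQ \]
  with geometrically irreducible fibers.
\end{proposition}

\begin{proof}
  Serre duality gives $H^1(\cO(-n-2)) = H^\vee$, so $\xi$ is the class of an extension
  \begin{equation} \label{eq:extension}
    0 \to W \otimes \cO(-n-2) \to V \to A \otimes \cO \to 0.
  \end{equation}
  Such an extension has no automorphisms, since $\Hom(\cO, \cO(-n-2)) = 0$. Thus giving $\xi$ is the same as giving \eqref{eq:extension}, over any base. As $\pi_*\cO(-n-2) = \pi_*\cO(-2) = 0$, the long exact sequences give
  \begin{equation} \label{eq:sections}
    \pi_* V = \ker \xi^\sharp, \qquad \pi_* V(n) = \ker \xi,
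  \end{equation}
  again over any base. So $X$ parametrizes extensions \eqref{eq:extension} together with a map
  \[ (f,g)\colon \cO^{\oplus m} \oplus \cO(-n)^{\oplus m} \to V. \]

  Let $\cU$ parametrize, in addition, a surjection $\psi\colon \cO(-n-2)^{\oplus m'} \to V$. On each fiber of $\pi$, the bundle $V(n+2)$ is globally generated with $h^0 = m'$ and $h^1 = 0$. Hence $\cU$ is open in a vector bundle over $X$ and has a rational point in every fiber. This gives $p$. The dual of $(f,g,\psi)\colon E^\vee \twoheadrightarrow V$ is a sub-bundle $V^\vee \subset E$, which defines $q\colon \cU \to \Quot(E)$.

  Let $\cQ_0 \subset \Quot(E)$ be the open subscheme where:
  \begin{itemize}
  \item $F$ is locally free, and $V \coloneqq K^\vee$ has rank $m+\alpha$ and degree $-m(n+2)$;
  \item the summand $\cO(-n-2)^{\oplus m'}$ of $E^\vee$ surjects onto $V$;
  \item $H^1(K) = 0$.
  \end{itemize}
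  The morphism $q$ lands in $\cQ_0$, and over $\cQ_0$ the scheme $\cU$ parametrizes exact sequences \eqref{eq:extension} with the given middle term. These are chosen in three steps. First, maps $V \to A \otimes \cO$ form a vector bundle, because $H^1(K) = 0$. Second, we ask that the map be surjective and that its kernel $V'$ satisfy $H^1(V'(n+1)) = 0$. These conditions are open, and by rank and degree the latter says that $V' \cong \cO(-n-2)^{\oplus m}$ on each fiber. Third, isomorphisms $W \otimes \cO(-n-2) \cong V'$ form a $\GL_m$-torsor. So $q$ is smooth, and its non-empty fibers are geometrically irreducible. Take $\cQ \coloneqq q(\cU)$.
\end{proof}

In particular, pulling back to $\cU$ gives a bijection between the components of $X$ and those of $\cQ$. It respects reduced structures, by smoothness.

\subsection{Components and their resolutions}

\subsubsection{}

\begin{definition}
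  Fix integers $e$ and $u$ with
  \begin{equation} \label{eq:range}
    1 \le e \le \alpha, \qquad 0 \le u \le n(\alpha - e),
  \end{equation}
  and set $\ell \coloneqq e(n+1) + u$. Let $G$ parametrize pairs of sub-bundles $C \subset A$ and $N \subset A \otimes H$, of ranks $e$ and $\ell$, with $C \otimes H \subset N$. This is a Grassmann bundle over $\Gr(e, A)$. Let $\widetilde X_{e,u}$ be the total space of the vector bundle
  \[ \Hom(W, C) \oplus \Hom(W, N) \oplus \Hom\big((A \otimes H)/N,\, W\big) \]
  on $G$. Reading the three summands as $f$, $g$ and $\xi$ embeds $\widetilde X_{e,u}$ as a closed subscheme of $G \times X$. Let
  \[ \rho\colon \widetilde X_{e,u} \to X \]
  be the resulting projective morphism, and $X_{e,u}$ its reduced image.
\end{definition}

\subsubsection{}

\begin{proposition} \label{prop:component}
  $X_{e,u}$ is a component of $X$, and $\rho\colon \widetilde X_{e,u} \to X_{e,u}$ is birational. If $\Bbbk$ is a field and $m \ge \alpha(n+1) + \dim G$, then $\rho$ is a small resolution.
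\end{proposition}

We will use the following standard fact. If a complex of vector bundles $B' \to B \to B''$ is exact on the fiber at a point, then near that point its image and kernel in $B$ coincide and form a sub-bundle.

\begin{proof}
  Let $X^\circ \subset X$ be the open subscheme where both complexes \eqref{eq:complexes} are exact on fibers, with $f$ of rank $e$ and $g$ of rank $\ell$. Over $X^\circ$, the morphism $\rho$ has the inverse $C = \im f$, $N = \im g = \ker \xi$. As $\widetilde X_{e,u}$ is smooth and irreducible, the first claim follows once $X^\circ$ is non-empty.

  Work over any residue field of $\Bbbk$. Pick any $C$ and a hyperplane $H' \subset H$. By \eqref{eq:range} we may choose $N$ with $N/(C \otimes H) \subset (A/C) \otimes H'$. Then $a \otimes H \subset N$ only for $a \in C$. Since $m \ge \alpha(n+1)$, there are maps with $\im f = C$ and $\im g = \ker \xi = N$. They satisfy $\ker \xi^\sharp = C$, so they define a point of $X^\circ$.

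  For smallness, note that a fiber of $\rho$ is a single point if $f$ has rank $e$ and $g$ has rank $\ell$. The locus in $\widetilde X_{e,u}$ where this fails has codimension at least $m - \ell + 1 > \dim G$. So for $1 \le i \le \dim G$, the fibers of dimension at least $i$ lie over a locus of codimension greater than $\dim G + i \ge 2i$. No fiber has dimension greater than $\dim G$.
\end{proof}

\subsubsection{}
\label{sec:descent}

Let $Z_{e,u}$ be the component of $\cQ$ corresponding to $X_{e,u}$. Its closure is a component of $\Quot(E)$. The resolution descends to $Z_{e,u}$ as follows.

On $\cQ$ we have $V = K^\vee$ and the maps $f\colon W \to \pi_*V$ and $g\colon W \to \pi_*V(n)$ given by the first two summands of $E$. Let $\widetilde Z_{e,u} \to \cQ$ parametrize vector bundles $C$ and $N$ of ranks $e$ and $\ell$, with maps $C \to \pi_*V$ and $N \to \pi_*V(n)$, such that:
\begin{itemize}
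\item at each point of the base, they inject into $H^0(V)$ and $H^0(V(n))$;
\item $f$ factors through $C$, while $g$ and the multiplication map from $C \otimes H$ factor through $N$.
\end{itemize}
Locally on $\cQ$, each of $\pi_*V$ and $\pi_*V(n)$ is the kernel of a map of vector bundles, after every base change. So $\widetilde Z_{e,u}$ is locally a closed subscheme of a product of Grassmann bundles, and is proper over $\cQ$. By \eqref{eq:sections},
\begin{equation} \label{eq:descent}
  \widetilde Z_{e,u} \times_\cQ \cU = \widetilde X_{e,u} \times_X \cU.
\end{equation}
By Proposition~\ref{prop:model} and smooth descent, $\widetilde Z_{e,u}$ is smooth, irreducible and birational onto $Z_{e,u}$, and it is small whenever $\rho$ is. Moreover \eqref{eq:descent} identifies the fibers of the two resolutions, and the singularity types of their iterated fiber products. It is therefore enough to prove Theorems~\ref{thm:branches} and \ref{thm:fibers} with $X_{e,u}$ in place of $Z$.

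\subsection{Fibers as quiver Grassmannians}

\subsubsection{}

Let $\kappa$ be a field over $\Bbbk$, and let $R \subset A \otimes H$ be a $\kappa$-subspace of dimension $r$. Contraction with $h \in H^\vee$ gives a linear map $R \to A$, which we call an {\it arrow}. This makes
\[ M \coloneqq (R, A) \]
a representation of the Kronecker quiver with $n+1$ arrows. A pair of subspaces $(R', C)$ is a sub-representation exactly when $R' \subset C \otimes H$. The {\it quiver Grassmannian} $\Gr_{d,e}(M)$ is the closed subscheme of $\Gr(d, R) \times \Gr(e, A)$ defined by this condition. Its tangent space at a sub-representation $U$ is $\Hom(U, M/U)$.

Choose a surjection $g\colon W \to R$, and let $x \coloneqq (0, g, 0) \in X(\kappa)$.

\begin{proposition} \label{prop:fiber}
  Suppose that $u = r - d$ satisfies \eqref{eq:range}, and that $\dim R \cap (C \otimes H) \le d$ for every $e$-dimensional subspace $C \subset A$ over $\overline\kappa$. Then, as schemes,
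  \[ \rho^{-1}(x) \cong \Gr_{d,e}(M). \]
\end{proposition}

\begin{proof}
  Let $C \subset A$ be a sub-bundle of rank $e$ on a $\kappa$-scheme. By hypothesis, the map
  \[ \gamma\colon R \to (A/C) \otimes H \]
  has rank at least $u$ everywhere. To extend $C$ to a point of $\rho^{-1}(x)$ is to give a sub-bundle $N/(C \otimes H)$ of rank $u$ through which $\gamma$ factors. Then $\gamma$ surjects onto this sub-bundle, so $R' \coloneqq \ker \gamma$ is a sub-bundle of rank $d$. Conversely, if $\gamma$ kills a sub-bundle $R'$ of rank $d$, then the induced map on $R/R'$ is injective on fibers, so its image is a sub-bundle of rank $u$. These constructions are mutually inverse.
\end{proof}

\section{Universality}
\label{sec:universality}

\subsection{Fibers of small resolutions}
\label{sec:fibers}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
  After a Veronese embedding, $Y$ is a linear section of a Veronese variety, so it is cut out as a scheme by quadrics. Enlarging the ambient space if necessary, write $Y \subset \bP(A)$ for the resulting embedding in the space of lines in $A$, where $\alpha = n+1 \ge 4$. Choose any isomorphism $H \cong A$.

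  In every characteristic, the symmetric tensors in $A \otimes A$ are dual to the quadratic forms on $A$, and $a \otimes a$ is evaluation at $a$. Let $R \subset A \otimes H$ be the space of symmetric tensors annihilated by the quadrics defining $Y$. It is non-zero since $Y$ is non-empty. For a line sub-bundle $C \subset A$ on any $\Bbbk$-scheme,
  \begin{equation} \label{eq:veronese}
    C \text{ is a point of } Y \iff C \otimes C \subset R.
  \end{equation}
  The symmetric tensors in $C \otimes A$ are exactly those in $C \otimes C$, as one sees in a local basis of $A$ beginning with a generator of $C$. Hence $\dim R \cap (C \otimes H) \le 1$ on each fiber, and any point $(R', C)$ of $\Gr_{1,1}(M)$ has $R' = C \otimes C$. By \eqref{eq:veronese}, $\Gr_{1,1}(M) \cong Y$.

  Take $d = e = 1$. Since $n \ge 3$,
  \[ 0 \le u = \dim R - 1 \le \binom{n+2}{2} - 1 \le n^2 = n(\alpha - e), \]
  which is \eqref{eq:range}. The variety $G$ does not depend on $m$, so we may take $m \ge \alpha(n+1) + \dim G$. Then $\rho$ is a small resolution of a component by Proposition~\ref{prop:component}, and $\rho^{-1}(x) \cong Y$ by Proposition~\ref{prop:fiber}. Lift $x$ to a $\Bbbk$-point of $\cU$ and apply \S\ref{sec:descent}.
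\end{proof}

\subsubsection{}

\begin{example} \label{ex:consequences}
  Let $\Bbbk = \mathbb{C}$. The direct image of the constant sheaf under a small resolution is the intersection complex, up to shift. So the local intersection cohomology of $Z$ at $z$ is $H^*(Y, \mathbb{Q})$.

  Now let $Y$ be a smooth connected curve of positive genus, and let $\sigma$ be the resolution in Theorem~\ref{thm:fibers}. Its fibers near $z$ have dimension at most one, so $R^2\sigma_*$ of the ideal sheaf of $Y$ vanishes there. Hence $(R^1\sigma_*\cO)_z$ surjects onto $H^1(Y, \cO_Y) \neq 0$, and the normalization of $Z$ does not have rational singularities.
\end{example}

\subsection{Representations from point configurations}

\subsubsection{}
\label{sec:mnev}

Consider a configuration of $s$ distinct points spanning a projective plane. Its {\it realization scheme} $\cR \subset (\bP^2_\bZ)^s$ is the locally closed subscheme of tuples of pairwise distinct points such that $\det(p_i, p_j, p_k)$ is zero for the collinear triples of the configuration and is invertible for the other triples.

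We use Mn\"ev's universality theorem in its scheme-theoretic form \cite[Th\'eor\`eme I.14]{Lafforgue}; see also \cite{LeeVakil}. It says that {\it every singularity type of finite type over $\bZ$ occurs at a point of some realization scheme $\cR$}.

Fix such an $\cR$, an algebraically closed field $\kappa$, and a point $(p_1, \ldots, p_s) \in \cR(\kappa)$. We regard each $p_j$ as a line in $\kappa^3$.

\subsubsection{}

A {\it flat} is a subset $J \subset \{1, \ldots, s\}$ such that the span of $(p_j)_{j \in J}$ contains no $p_k$ with $k \notin J$. Let $(J_t)_{t \in T}$ be a list of the flats in which each singleton appears twice and every other flat appears once. Let $P_t \subset \kappa^3$ be the span of $J_t$. Write $t_0$ for the index of the empty flat and $t_1$ for that of the full flat.

\begin{definition} \label{def:representation}
  For $t \in T$, let $B_t$ be a vector space of dimension $3 - \dim P_t$, and set
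  \[ A \coloneqq \kappa^3 \oplus \bigoplus_{t \in T} B_t. \]
  Let $I \coloneqq \{1, \ldots, s\} \sqcup T$. For each $i \in I$, define a subspace $C_i \subset A$ and a non-zero vector space $R_i$ by
  \begin{align*}
    C_j &\coloneqq p_j, & \dim R_j &= 1 && (1 \le j \le s), \\
    C_t &\coloneqq P_t \oplus B_t, & \dim R_t &= s + 1 - |J_t| && (t \in T).
  \end{align*}
  Set $R \coloneqq \bigoplus_{i \in I} R_i$. Choose $n$ so that there is an isomorphism
  \begin{equation} \label{eq:arrows}
    H^\vee \cong \bigoplus_{i \in I} \Hom(R_i, C_i) \subset \Hom(R, A),
  \end{equation}
  and fix one. It defines an injection $R \subset A \otimes H$, and so a representation $M = (R, A)$.
\end{definition}

We use the model of Definition~\ref{def:model} with this $n$, with $\alpha = \dim A$, and with
\[ e = 3, \qquad d = s+1, \qquad u = r - d, \qquad r = \dim R. \]
Condition \eqref{eq:range} holds because $d \le r \le n+1$ and $\alpha \ge 4$.

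\subsubsection{}

For $\Sigma \subset I$, set $R_\Sigma \coloneqq \bigoplus_{i \in \Sigma} R_i$ and $C_\Sigma \coloneqq \sum_{i \in \Sigma} C_i$. Then $U_\Sigma \coloneqq (R_\Sigma, C_\Sigma)$ is a sub-representation of $M$. Call $\Sigma$ {\it closed} if $C_i \not\subset C_\Sigma$ for all $i \notin \Sigma$. The following sets are closed, by construction:
\begin{enumerate}
\item $\bar t \coloneqq \{t\} \cup J_t$, for $t \in T$;
\item $\{j, t, t'\}$, where $t$ and $t'$ are the two indices of the flat $\{j\}$;
\item $\bar t_0 \cup \bar t_1$.
\end{enumerate}
Each $U_{\bar t} = (R_{\bar t}, C_t)$ has dimension vector $(d, 3)$.

If $v \in R$ has a non-zero component in $R_i$, then by \eqref{eq:arrows} every vector of $C_i$ is the image of $v$ under an arrow. Therefore, for any subspace $C \subset A$,
\begin{equation} \label{eq:support}
  R \cap (C \otimes H) = \bigoplus_{i \,:\, C_i \subset C} R_i.
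\end{equation}

\begin{lemma} \label{lem:hom}
  If $\Sigma$ is closed and $\Sigma' \subset \Sigma$, then $\Hom(U_{\Sigma'}, M/U_\Sigma) = 0$.
\end{lemma}

\begin{proof}
  Let $\phi$ be such a morphism, and let $v \in R_{\Sigma'}$ and $i \notin \Sigma$. Each arrow in $\Hom(R_i, C_i)$ kills $v$, so it kills $\phi(v) \in R/R_\Sigma$. Since $C_i \not\subset C_\Sigma$, the component of $\phi(v)$ in $R_i$ is zero. Thus $\phi$ vanishes on $R_{\Sigma'}$, which generates $U_{\Sigma'}$.
\end{proof}

\subsubsection{}

\begin{lemma} \label{lem:smooth-branches}
  The component $X_{3,u}$ has smooth branches at $x = (0,g,0)$, and $\rho$ is its normalization near $x$. The points of $\rho^{-1}(x)$ are
  \[ x_t \coloneqq (C_t, N_t), \qquad N_t \coloneqq C_t \otimes H + R, \qquad t \in T. \]
  They satisfy
  \begin{equation} \label{eq:three}
    \bigcap_t C_t = 0, \qquad \sum_t C_t = A, \qquad \bigcap_t N_t = R.
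  \end{equation}
\end{lemma}

\begin{proof}
  Let $C \subset A$ have dimension $3$. The $C_t$ are distinct subspaces of dimension $3$. By \eqref{eq:support}, $R \cap (C \otimes H)$ equals $R_{\bar t}$ if $C = C_t$, and has dimension at most $s$ otherwise. So Proposition~\ref{prop:fiber} applies, and the points of $\Gr_{d,3}(M)$ are the $U_{\bar t}$. Their tangent spaces vanish by Lemma~\ref{lem:hom}. Hence the proper morphism $\rho$ is finite and unramified near $x$. It is birational with smooth source, so it is the normalization there.

  The first two equalities in \eqref{eq:three} are clear. For the third, it suffices to show that any $a_0 \in (C_{t_0} \otimes H) \cap N_{t_1}$ lies in $R$. Choose $a_1 \in C_{t_1} \otimes H$ with $a_0 + a_1 \in R$. Since $\bar t_0 \cup \bar t_1$ is closed, \eqref{eq:support} gives $a_0 + a_1 \in R_{\bar t_0} \oplus R_{\bar t_1}$. As $C_{t_0} \cap C_{t_1} = 0$, we get $a_0 \in R_{\bar t_0}$.
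\end{proof}

\subsection{The intersection of the branches}

\subsubsection{}

The branch indexed by $t$ remembers only the sub-representation $U_{\bar t}$. We will recover each point $p_j$ by intersecting two of these, which is why singletons were listed twice. The next lemma makes this work in families.

\begin{lemma} \label{lem:rank}
  Let $\phi\colon M' \to M''$ be a morphism of quiver representations in vector bundles on a Noetherian scheme, and let $\phi_0$ be its fiber at a geometric point. If
  \[ \Hom(\ker \phi_0, \coker \phi_0) = 0, \]
  then near that point the kernel and image of $\phi$ are sub-bundles, with fibers $\ker \phi_0$ and $\im \phi_0$. In particular, if also $\phi_0 = 0$, then $\phi$ vanishes near that point.
\end{lemma}

\begin{proof}
  Work over the local ring $(\Lambda, \mathfrak{m})$ of the point. The hypothesis holds over $\Lambda/\mathfrak{m}$, since $\Hom$ commutes with field extension. At each vertex $v$, choose bases in which
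  \[ \phi_v = \begin{pmatrix} 1 & 0 \\ 0 & \epsilon_v \end{pmatrix} \]
  and $\epsilon_v$ has entries in $\mathfrak{m}$. Let $\mathfrak{a}$ be the ideal generated by all these entries. Suppose an arrow $v \to w$ acts on $M'$ and $M''$ by block matrices $h'$ and $h''$. The lower right block of $\phi_w h' = h'' \phi_v$ reads
  \[ \epsilon_w h'_{22} = h''_{22} \epsilon_v. \]
  Modulo $\mathfrak{m}$, the blocks $h'_{22}$ and $h''_{22}$ are the actions of the arrow on $\ker \phi_0$ and $\coker \phi_0$. So $(\epsilon_v)_v$ defines an element of $\Hom(\ker \phi_0, \coker \phi_0) \otimes \mathfrak{a}/\mathfrak{m}\mathfrak{a}$, which is zero. Thus $\mathfrak{a} = \mathfrak{m}\mathfrak{a}$, and $\mathfrak{a} = 0$ by Nakayama's lemma.
\end{proof}

\subsubsection{}

By Lemma~\ref{lem:smooth-branches}, the intersection \eqref{eq:branches} of the branches at $x$ is the fiber product $\cP$ of $|T|$ copies of $\widetilde X_{3,u}$ over $X$, pointed at $(x_t)_t$. It parametrizes $(f, g, \xi)$ and pairs $(C_t, N_t) \in G$ such that, for all $t$,
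\[ \im f \subset C_t, \qquad \im g \subset N_t \subset \ker \xi. \]
From now on, symbols such as $C_t$ denote varying sub-bundles. Their values at the {\it base point} are the subspaces with the same names above.

Let $\cS$ be the scheme of tuples of sub-bundles
\[ C_j \subset A, \qquad R_j \subset C_j \otimes H, \qquad C_t \subset A, \qquad R_{\bar t} \subset C_t \otimes H \]
of ranks $1$, $1$, $3$ and $d$, for $1 \le j \le s$ and $t \in T$, such that
\begin{equation} \label{eq:incidence}
  C_j \subset C_t \quad\text{and}\quad R_j \subset R_{\bar t} \qquad \text{whenever } j \in J_t.
\end{equation}
Near the base point of $\cS$, choose a complement to $\bigoplus_{j \in J_t} R_j$ in each $R_{\bar t}$. These complements and the $R_j$ are independent at the base point, hence nearby. So $R \coloneqq \sum_t R_{\bar t}$ is a sub-bundle of $A \otimes H$ of rank $r$ there.

\begin{proposition} \label{prop:intersection}
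  Near the base points, $\cP$ is isomorphic to the total space of the vector bundle $\Hom(W, R)$ on $\cS$.
\end{proposition}

\begin{proof}
  Every assertion below is made near the base point. We begin on $\cP$ and use the three equalities \eqref{eq:three}. By the first, $A \to \bigoplus_t A/C_t$ is injective on fibers, so $f = 0$. By the second, $\bigoplus_t C_t \to A$ is surjective, so $\xi = 0$. By the third, the complex
  \[ W \xrightarrow{g} A \otimes H \to \bigoplus_t (A \otimes H)/N_t \]
  is exact at the base point, so $R \coloneqq \im g$ is a sub-bundle of rank $r$. We obtain a family of representations $M = (R, A)$.

  The map $R \to N_t/(C_t \otimes H)$ is surjective at the base point, hence nearby. Its kernel $R_{\bar t}$ is therefore a sub-bundle of rank $d$, and $U_{\bar t} = (R_{\bar t}, C_t)$ is a family of sub-representations of $M$.

  Fix $j$, let $t$ and $t'$ be the two indices of the flat $\{j\}$, and consider
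  \[ \phi\colon U_{\bar t} \to M/U_{\bar t'}. \]
  At the base point, its kernel is $U_{\{j\}}$ and its cokernel is $M/U_{\{j,t,t'\}}$. By Lemmas~\ref{lem:hom} and \ref{lem:rank}, $\ker \phi$ is a family of sub-representations $(R_j, C_j)$ of ranks $(1,1)$.

  Now let $t$ be any index with $j \in J_t$. The morphism $(R_j, C_j) \to M/U_{\bar t}$ is zero at the base point, where $\Hom(U_{\{j\}}, M/U_{\bar t}) = 0$ by Lemma~\ref{lem:hom}. By Lemma~\ref{lem:rank} it vanishes identically. This is \eqref{eq:incidence}, so we have defined a morphism from $\cP$ to $\Hom(W, R)$.

  Conversely, given a point of $\cS$ and $g \in \Hom(W, R)$, set $f = 0$, $\xi = 0$ and $N_t \coloneqq C_t \otimes H + R$. The map $R/R_{\bar t} \to (A/C_t) \otimes H$ is injective at the base point, so $N_t$ is a sub-bundle of rank $\ell$. This gives a point of $\cP$.

  Composing the two constructions in either order returns the original maps $f, g, \xi$. It replaces each sub-bundle by one of the same rank which contains it or is contained in it. So the constructions are mutually inverse.
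\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
  By Mn\"ev's theorem, \S\ref{sec:descent}, Lemma~\ref{lem:smooth-branches} and Proposition~\ref{prop:intersection}, it remains to show that $\cS$ and $\cR$ have the same singularity type at their base points. We again work near the base points.

  Let $\cS'$ parametrize only the sub-bundles $C_j$ and $C_t$, with $C_j \subset C_t$ for $j \in J_t$. The forgetful morphism $\cS \to \cS'$ is smooth: one first chooses the lines $R_j \subset C_j \otimes H$, and then a sub-bundle of each $(C_t \otimes H)/\bigoplus_{j \in J_t} R_j$.

  On $\cS'$, all the lines $C_j$ lie in the rank three bundle $P \coloneqq C_{t_1}$. Trivialize the tautological bundle on an open subset $\Omega \subset \Gr(3, A)$ containing the base value of $P$. The lines $C_j$ then define a morphism $\cS' \to \Omega \times (\bP^2)^s$. We claim that it factors through $\Omega \times \cR$.

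  The open conditions defining $\cR$ hold near the base point. For the closed conditions, let $J_t$ be a flat with $\dim P_t = 2$, and pick distinct $i, j \in J_t$. Then $C_i \oplus C_j$ is a sub-bundle of both $P$ and $C_t$. The map
  \[ C_t/(C_i \oplus C_j) \to A/P \]
  is injective on fibers, because at the base point it is the inclusion of $B_t$. Hence $C_t \cap P = C_i \oplus C_j$, and this rank two bundle contains $C_k$ for every $k \in J_t$. So the determinant of every collinear triple vanishes on $\cS'$, proving the claim.

  On $\Omega \times \cR$, each sum $\sum_{j \in J_t} C_j$ is a sub-bundle of $A$ of rank $\dim P_t$. To recover a point of $\cS'$, one chooses for each $t \neq t_1$ a rank three sub-bundle $C_t \subset A$ containing this sum. Thus $\cS'$ is locally a product of Grassmann bundles over $\Omega \times \cR$, and in particular is smooth over $\cR$.
\end{proof}

\section{Generic smoothness}
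\label{sec:generic}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
  Let $Z$ be a component. There is a dense subset $Z^\circ \subset Z$, open in $\Quot(E)$, on which the kernel has a constant splitting type $K$. The points with kernel isomorphic to $K$ form the image of the irreducible variety of injections $K \to E$, and the fibers of this parametrization are the free orbits of $\Aut(K)$. Hence
  \[ \dim Z = \dim \Hom(K, E) - \dim \End(K). \]
  At a closed point \eqref{eq:quotient} of $Z^\circ$, the tangent space $\Hom(K, F)$ fits in the exact sequence
  \[ 0 \to \End(K) \to \Hom(K, E) \to \Hom(K, F) \to \Ext^1(K, K) \xrightarrow{\iota_*} \Ext^1(K, E). \]
  It therefore suffices to show that $\iota_*$ is injective.

  Suppose not. Splitting the first argument into line bundles, we find a decomposition $K = K' \oplus L$, with $L$ a line bundle, and a non-zero class $\eta \in \Ext^1(L, K)$ killed by $\iota_*$. Since $\Ext^1(L, L) = 0$, this class is that of a non-split extension
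  \[ 0 \to K' \to K_\eta \xrightarrow{\lambda} L \to 0. \]
  The vanishing $\iota_*\eta = 0$ means that $\iota|_{K'}$ extends to a map $\iota'\colon K_\eta \to E$. On $\bP^1 \times \bA^1$, with coordinate $\tau$ on $\bA^1$, consider the vector bundle
  \[ \mathcal{K} \coloneqq (K' \oplus K_\eta)/\{(\tau k, -k) : k \in K'\} \]
  and the well-defined map
  \[ \mathcal{K} \to E, \qquad (k, v) \mapsto \iota(k) + \tau\,\iota'(v) + \iota(\lambda(v)). \]
  At $\tau = 0$ this is $\iota\colon K \to E$. So it is fiberwise injective near $\tau = 0$ and defines a curve in $\Quot(E)$ through our point. For $\tau \neq 0$ the fiber of $\mathcal{K}$ is $K_\eta$. As $Z^\circ$ is open, we conclude that $K_\eta \cong K$. But $\dim \Hom(L, K_\eta) < \dim \Hom(L, K)$ because the extension does not split, a contradiction.
\end{proof}

\phantomsection
\end{document}
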